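\documentclass{amsart}
\usepackage{amssymb,mathrsfs,esint}
\usepackage[left=2.5cm,right=2.5cm,top=2.75cm,bottom=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\supp}{\operatorname{Supp}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1:} \textit{#2}\medbreak}

\begin{document}

\title[Optimal conditions for a priori bounds]{Optimal conditions for a priori bounds in an indefinite elliptic problem with critical growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\geq2$, be a bounded domain. We study the problem
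\[-\Delta u=(\lambda c_+(x)-c_-(x))u+\mu(x)|\nabla u|^2+h(x),\qquad u\in H^1_0(\Omega)\cap L^\infty(\Omega),\]
where $\mu$ is uniformly positive on a Lipschitz set outside which $c_+$ vanishes, and has any sign elsewhere. De Coster, Fern\'andez and Jeanjean proved an a priori upper bound when the supports of $c_+$ and $c_-$ are a positive distance apart. We remove this separation and all regularity of $\partial\Omega$, and we find the exact condition that takes their place. If $q>N/2$, the bound holds for all $c_+\in L^q$ and $c_-\in L^p$ if and only if $1/p+1/q\leq4/N$. This follows from a criterion which is necessary and sufficient in the scale of rearrangement invariant spaces. As an application we obtain a continuum of solutions and a multiplicity result.
\end{abstract}

\maketitle

\section{Introduction and main results}

We are concerned with a priori bounds, and with their consequences for the number of solutions, for the problem
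\begin{equation}\label{P}\tag{$P_\lambda$}
-\Delta u=(\lambda c_+(x)-c_-(x))u+\mu(x)|\nabla u|^2+h(x),\qquad u\in X:=H^1_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
The domain $\Omega\subset\R^N$, $N\geq 2$, is bounded, $c_\pm\geq0$ and $c_+c_-=0$. The equation is understood weakly, with test functions in $X$.

For $\lambda\leq0$ the zero order term has the favourable sign. The existence theory goes back to Boccardo, Murat and Puel \cite{BMP88,BMP92}, and uniqueness is studied in \cite{BM,ADJT14,ADJT15}. For $\lambda>0$ uniqueness is lost \cite{JS}. When $\mu$ is not constant, the second solution is found by degree theory, and the main task is to bound the solutions. For $c_-\equiv0$ and $\mu\geq\mu_1>0$ in $\Omega$ this was done in \cite{ADJT15,DJ}, and for more general operators in \cite{NS,Si}. Souplet \cite{So} allowed $\mu\geq0$ to vanish when $N\leq5$. He also showed that the bound may fail if the supports of $\mu$ and $c_+$ do not overlap.

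The case where all the coefficients change sign was treated by De Coster, Fern\'andez and Jeanjean \cite{DFJ}. They assume that $\partial\Omega$ is of class $\mathcal C^{1,1}$, that $c_\pm,h^+\in L^q(\Omega)$ with $q>N/2$, that $\mu,h^-\in L^\infty(\Omega)$, and that for some $\epsilon>0$
\begin{equation}\label{thick}
\mu\geq\mu_1>0\quad\text{and}\quad c_-=0\qquad\text{in }\{x\in\Omega: d(x,\supp c_+)<\epsilon\}.
\end{equation}
Their main theorem \cite[Theorem 1.1]{DFJ} bounds $\sup_\Omega u$ uniformly for $\lambda$ in compact subsets of $(0,\infty)$. The separation of $c_+$ from $c_-$ in \eqref{thick} is a ``thick zero set'' condition in the sense of \cite{AT}. It is kept in the extension to divergence form operators by Rend\'on and Soares \cite{RS}. It is absent from \cite{JR,DF}, but there $\mu$ is constant, $c_\pm\in L^q(\Omega)$ with $q>N/2$, and the solutions come from a variational argument rather than from an upper bound on all solutions.

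In this paper we determine when the bound holds with no separation, so that $\{c_+>0\}$ and $\{c_->0\}$ may be arbitrarily interlaced. The answer is a balance between the singularities of $c_+$ and those of $c_-$. For $f\in L^1(\Omega)$, let $f^*$ be the decreasing rearrangement of $|f|$ and set
\[
f^{**}(s)=\frac1s\int_0^sf^*=\frac1s\sup_{|E|\leq s}\int_E|f|,\qquad
\widehat f(r)=f^{**}(r^N),\qquad K_f(r)=\int_0^r\rho\,\widehat f(\rho)\,d\rho .
\]
The space $\K=\{f\in L^1(\Omega):K_f(1)<\infty\}$ is the Lorentz space $L^{N/2,1}$ if $N\geq3$, and $L\log L$ if $N=2$. It contains $L^q(\Omega)$ for every $q>N/2$, and it is the classical borderline space for the boundedness of the solutions of $-\Delta v=f$. We assume
\begin{equation}\label{A}\tag{$A$}
\left\{\begin{aligned}
&\Omega\subset\R^N,\ N\geq2,\text{ is a bounded domain},\\
&c_+,h\in\K,\quad c_-\in L^1(\Omega),\quad \mu\in L^\infty(\Omega),\\
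&c_+\gneqq0,\quad c_-\geq0,\quad c_+c_-=0\text{ a.e. in }\Omega,\\
&\text{there is a finite union }\omega\subset\Omega\text{ of Lipschitz domains such that}\\
&\qquad c_+=0\text{ a.e. in }\Omega\setminus\omega\ \text{ and }\ \mu\geq\mu_1>0\text{ a.e. in }\omega.
\end{aligned}\right.
\end{equation}
The set $\omega$ may touch $\partial\Omega$. For $f_+,f_-\in L^1(\Omega)$ we define
\[
\ell(f_+,f_-)=\begin{cases}
\displaystyle\limsup_{r\to0}\ r^2\widehat{f_+}(r)\Big[\ln\frac1r+\Big(\int_r^1\widehat{f_-}(\rho)^{1/2}\,d\rho\Big)^2\Big]&\text{if }N\geq3,\\[3mm]
\displaystyle\limsup_{r\to0}\ r^2\widehat{f_+}(r)\Big(\ln\frac1r\Big)^2&\text{if }N=2.
\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{A} and $\ell(c_+,c_-\chi_\omega)=0$. Given $0<\Lambda_1<\Lambda_2$, there is $M>0$ such that $\sup_\Omega u\leq M$ whenever $u$ solves \eqref{P} with $\lambda\in[\Lambda_1,\Lambda_2]$.
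\end{theorem}

The condition $\ell=0$ cannot be weakened, even when $\mu$ is constant and $h\equiv0$.

\begin{theorem}\label{sharp}
There is $C_N>0$ with the following property. Let $\Omega$ be the unit ball, $\mu\equiv1$ and $h\equiv0$. Let $f_+\in\K$ and $f_-\in L^1(\Omega)$ satisfy $\ell:=\ell(f_+,f_-)\in(0,\infty]$, and let $\Lambda>C_N/\ell$. Then there exist $c_\pm$ with $c_\pm^{**}\leq f_\pm^{**}$ such that \eqref{A} holds with $\omega=\Omega$ and, for every $\lambda\in(C_N/\ell,\Lambda]$, problem \eqref{P} has non-negative solutions $u_j$ with $\sup_\Omega u_j\to\infty$.
\end{theorem}

A rearrangement invariant Banach function space which contains $f$ contains every $c$ with $c^{**}\leq f^{**}$, see \cite[Chapter 2]{BS}. Hence, given two such spaces $Y_+\subset\K$ and $Y_-$ over the ball, the bound holds for all data satisfying \eqref{A} with $c_\pm\in Y_\pm$ if and only if $\ell$ vanishes on $Y_+\times Y_-$. In the Lebesgue and Zygmund scales this reads as follows.

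\begin{cor}\label{scales}
Consider all data satisfying \eqref{A}.
\begin{itemize}
\item[1)] Let $N/2<q\leq\infty$ and $1\leq p\leq\infty$. The conclusion of Theorem \ref{main} holds whenever $c_+\in L^q(\Omega)$ and $c_-\in L^p(\omega)$ if and only if
\[\frac1p+\frac1q\leq\frac4N .\]
\item[2)] Let $\beta\geq0$, and put $\beta_N=N/2$ for $N\geq3$ and $\beta_2=2$. The conclusion of Theorem \ref{main} holds whenever $c_-\chi_\omega\in\K$ and $\int_\Omega c_+^{N/2}\ln^\beta(e+c_+)<\infty$ if and only if $\beta\geq\beta_N$.
\end{itemize}
\end{cor}

\begin{remark}\mbox{}
\begin{itemize}
\item[(a)] Corollary \ref{scales}, 1) with $p=q$ contains \cite[Theorem 1.1]{DFJ}. Indeed, suppose that $\partial\Omega$ is Lipschitz and \eqref{thick} holds. Cover the closure of $\supp c_+$ by finitely many open sets $U$ which meet it, have diameter less than $\epsilon$, and are such that $U\cap\Omega$ is a Lipschitz domain. The union of the sets $U\cap\Omega$ is an admissible $\omega$.
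\item[(b)] If $\{c_+>0\}$ is itself a finite union of Lipschitz domains and $c_+\in L^q(\Omega)$, $q>N/2$, it is enough that $\mu\geq\mu_1$ on this set. Any $c_-\in L^1(\Omega)$ is then allowed.
\item[(c)] The necessity statements concern classes of coefficients. By (b), a particular pair with $\ell(c_+,c_-)>0$ may still admit a bound.
\end{itemize}
\end{remark}

One may ask whether the last condition in \eqref{A} can be reduced to $\mu\geq\mu_1$ on $\supp c_+$, and whether the solutions are also bounded from below. Both answers are negative.

\begin{theorem}\label{limits}
Let $N\geq2$ and $h\equiv0$.
\begin{itemize}
\item[1)] Let $\Omega$ be the unit ball, $c_-\equiv0$ and $\Lambda>0$. There exist $c_+,\mu\in L^\infty(\Omega)$, with $c_+\gneqq0$ and $\mu=1$ on an open set containing $\Omega\cap\supp c_+$, such that for every $\lambda\in(0,\Lambda]$ problem \eqref{P} has solutions $u_j$ with $\sup_\Omega u_j\to\infty$.
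\item[2)] On an annulus there exist bounded $c_\pm,\mu$ satisfying \eqref{A} and \eqref{thick}, and solutions $u_j$ of $(P_{\lambda_j})$, such that $\lambda_j\to1$ and $\inf_\Omega u_j\to-\infty$.
\end{itemize}
\end{theorem}

Finally, the multiplicity result \cite[Theorem 1.2]{DFJ} extends to our setting. Since the solutions need not be continuous, we work in $L^\infty(\Omega)$ and set $\Sigma=\{(\lambda,u)\in\R\times L^\infty(\Omega):u\text{ solves }\eqref{P}\}$.

\begin{theorem}\label{mult}
Under the hypotheses of Theorem \ref{main}, let $u_0$ be a solution of $(P_0)$ with $c_+u_0\gneqq0$.
\begin{itemize}
\item[1)] For $\lambda\leq0$, \eqref{P} has exactly one solution $u_\lambda$, and $u_0-\|u_0\|_\infty\leq u_\lambda\leq u_0$.
\item[2)] $\Sigma$ contains a continuum $\mathscr C$ whose projection on the $\lambda$-axis is $(-\infty,\overline\lambda]$, with $0<\overline\lambda<\infty$. There are $(\lambda_n,u_n)\in\mathscr C$ with $\lambda_n\to0^+$ and $\|u_n\|_\infty\to\infty$.
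\item[3)] For all small $\lambda>0$, \eqref{P} has at least two solutions $u\geq u_0$.
\end{itemize}
\end{theorem}

We now explain the proofs. The argument of \cite{DFJ} applies interior and boundary weak Harnack inequalities to $e^{\mu_1u}$. Without \eqref{thick}, the inequality satisfied by this function contains the potential $\mu_1c_-u$, which is not under control. We therefore work with $u$ itself. Suppose, for $N\geq3$, that $u$ has a peak of height $t$ and width $r$. To sustain it, $t\,r^2\widehat{c_+}(r)$ must be at least of order one. To come down from it, $u$ can decay like the logarithm of a harmonic function, or it can be absorbed by $c_-$. These two mechanisms allow the heights given by the two terms in the bracket which defines $\ell$. So there is no room for a high peak if $\ell=0$, while for $\ell>0$ we are able to construct one.

Several ingredients have known origins. The exponential test functions are those of \cite{BMP88,BMP92}. Lemmas \ref{cacc} and \ref{JN} adapt Moser's logarithmic estimate \cite{Mo} and its use up to the boundary in \cite{Li}. The first step in the proof of Theorem \ref{main} is close to the treatment of Palais--Smale sequences in \cite{JR}. The idea of comparing every solution with a fixed one comes from \cite[Lemma 4.1]{DFJ}. We need a quantitative form of it, Theorem \ref{comp}, which is modelled on the reverse H\"older inequality for exponentials of BMO martingales \cite{Ka}. The proof of Theorem \ref{mult} follows the scheme of \cite{ADJT15,DFJ}.

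The paper is organized as follows. Section \ref{S2} contains preliminary estimates and Section \ref{S3} the comparison principle. Theorem \ref{main} is proved in Section \ref{S4}. In Section \ref{S5} we prove Theorem \ref{sharp}, Corollary \ref{scales} and Theorem \ref{limits}, and in Section \ref{S6} we prove Theorem \ref{mult}.

\medbreak
\noindent\textbf{Notation.}
\begin{enumerate}
\item[1)] $B(x,r)$ is an open ball, $\chi_E$ is the characteristic function of $E$, and $\fint_E$ is the mean over $E$. Suprema and infima of functions are essential ones. Coefficients are extended by zero outside their domain.
\item[2)] $v^\pm=\max\{\pm v,0\}$, and $f\gneqq0$ means $f\geq0$ and $f\not\equiv0$.
\item[3)] We fix $\nu>0$ with $|\mu|\leq\nu$. The letter $C$ denotes positive constants which may change from line to line.
\end{enumerate}

\section{Preliminary results}\label{S2}

The last condition in \eqref{A} is not used in Sections \ref{S2} and \ref{S3}.

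\begin{definition}
Let $v\in H^1(\Omega)\cap L^\infty(\Omega)$, $F\in L^1(\Omega)$, and let $E\subset\Omega$ be measurable. We write $-\Delta v\leq F$ \emph{on} $E$ if $\int\nabla v\cdot\nabla\varphi\leq\int F\varphi$ for all $\varphi\in X$ with $\varphi\geq0$ and $\varphi=0$ a.e. outside $E$. We call $v$ a \emph{lower solution} of
\begin{equation}\label{H}
-\Delta u=H(x,u,\nabla u),\qquad u\in X,
\end{equation}
if $v^+\in H^1_0(\Omega)$ and $-\Delta v\leq H(x,v,\nabla v)$ on $\Omega$. \emph{Upper solutions} are defined symmetrically.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{BMP88}, see also \cite[Theorem 2.1]{DF}}]\label{BMP}
Let $H$ be a Carath\'eodory function with $|H(x,s,\xi)|\leq b(|s|)(k(x)+|\xi|^2)$, where $b$ is non-decreasing and $k\in L^1(\Omega)$. If \eqref{H} has a lower solution $\underline u$ and an upper solution $\overline u\geq\underline u$, then it has a solution between them.
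\end{theorem}

The function $\widehat f$ is continuous and non-increasing, $r^N\widehat f(r)$ is non-decreasing, and $f\mapsto\widehat f(r)$ is a norm. In particular
\begin{equation}\label{dyadic}
\sum_{j\geq0}(2^{-j}r)^2\,\widehat f(2^{-j}r)\leq3K_f(r).
\end{equation}
For $0<r\leq1/2$ we put
\begin{align*}
a_f(r)&=\sup_{0<\rho\leq r}\rho^2\widehat f(\rho),& I_f(r)&=\int_r^1\widehat f(\rho)^{1/2}d\rho&&\text{if }N\geq3,\\
a_f(r)&=K_f(r)+r^2\widehat f(r)\ln\frac1r=\frac12\int_0^{r^2}f^*(s)\ln\frac1s\,ds,& I_f(r)&=\Big(\|f\|_1\ln\frac1r\Big)^{1/2}&&\text{if }N=2.
\end{align*}
Thus $f\mapsto a_f(r)$ is a norm on $\K$, and $I_{tf+g}\leq\sqrt t\,I_f+I_g$ for $t\geq0$. If $f\in\K$, then $a_f$ is continuous and, by \eqref{dyadic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{inK}
a_f(r)\to0\quad\text{and}\quad I_f(r)^2=O\Big(\ln\frac1r\Big)\qquad\text{as }r\to0.
\end{equation}
The monotonicity properties of $\widehat f$ also give, for all $f\in L^1(\Omega)$,
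\begin{equation}\label{doubling}
\|f\|_1^{1/2}+r\widehat f(r)^{1/2}+I_f(r/2)\leq C(N,|\Omega|)\,I_f(r),\qquad 0<r\leq1/2.
\end{equation}

\begin{lemma}\label{form}
If $f\in\K$, $0<r\leq1/2$, $|E|\leq r^N$ and $\varphi\in H^1_0(\Omega)$, then
\[\int_E|f|(1+\varphi^2)\leq C(N,|\Omega|)\,a_f(r)\big(1+\|\nabla\varphi\|_2^2\big).\]
\end{lemma}

\begin{proof}
We have $\int_E|f|\leq r^N\widehat f(r)\leq Ca_f(r)$ and, by the Hardy--Littlewood inequality, $\int_E|f|\varphi^2\leq\int_0^{r^N}f^*(\varphi^*)^2$. If $N\geq3$, then $f^*(s)\leq a_f(r)s^{-2/N}$ for $s\leq r^N$, while $\int_0^\infty s^{-2/N}(\varphi^*)^2ds\leq C\|\nabla\varphi\|_2^2$ by the inequalities of Hardy and P\'olya--Szeg\H{o}. If $N=2$, the latter gives $\varphi^*(s)^2\leq\frac1{4\pi}\ln(|\Omega|/s)\|\nabla\varphi\|_2^2$ for $s<|\Omega|$. The result follows in both cases.
\end{proof}

For $\kappa=0$ the next lemma is the classical estimate of Talenti \cite{Ta}. For $\kappa>0$ and $N\geq3$ it is important that the smallness is required of $a_f$, and not of $K_f$.

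\begin{lemma}\label{top}
There exist $\eta,C>0$, depending only on $N$, with the following property. Let $\kappa,k\geq0$, $r>0$, $0\leq f\in\K$ and $v\in X$ satisfy
\[-\Delta v\leq\kappa|\nabla v|^2+f\ \text{ on }\{v>k\},\qquad|\{v>k\}|\leq r^N.\]
If $\kappa=0$, or if $r\leq1/2$ and $\kappa a_f(r)\leq\eta$, then $\sup_\Omega v\leq k+CK_f(r)$.
\end{lemma}

\begin{proof}
Replacing $v$ by $(v-k)^+$, we may assume $k=0$ and $v\geq0$. Set $(w,k_0,F)=(v,0,f)$ if $\kappa=0$, and $(w,k_0,F)=(e^{\kappa v},1,\kappa fe^{\kappa v})$ if $\kappa>0$. Then $-\Delta w\leq F$ on $\{w>k_0\}$. Let
\[r_j=2^{-j}r,\qquad\epsilon_j=r_j^2\widehat f(r_j),\qquad k_j=\inf\{s\geq k_0:|\{w>s\}|\leq r_j^N\}.\]
Then $k_j\uparrow\sup w$ and $|\{w>k_j\}|\leq r_j^N$. If $k_{j+1}>k_j$, we also have $|\{w\geq k_{j+1}\}|\geq r_{j+1}^N$. Testing with $T=\min\{(w-k_j)^+,k_{j+1}-k_j\}$ and using the Faber--Krahn inequality, we find
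\[(k_{j+1}-k_j)^2r_{j+1}^N\leq\int T^2\leq Cr_j^2\int|\nabla T|^2\leq Cr_j^2(k_{j+1}-k_j)\int_{\{w>k_j\}}F.\]
Hence, for all $j$,
\begin{equation}\label{levels}
k_{j+1}-k_j\leq Cr_j^{2-N}\int_{\{w>k_j\}}F.
\end{equation}
If $\kappa=0$, the right-hand side is at most $C\epsilon_j$, and we conclude by \eqref{dyadic}. If $\kappa>0$ and $N=2$, summation gives $\sup w-1\leq C\kappa K_f(r)\sup w$. Here $K_f\leq a_f$, so for small $\eta$ we get $\kappa\sup v\leq\sup w-1\leq2C\kappa K_f(r)$.

Let now $\kappa>0$ and $N\geq3$. Splitting $\{w>k_j\}$ into the sets $\{k_i<w\leq k_{i+1}\}$, we deduce from \eqref{levels} that
\[k_{j+1}-k_j\leq C\kappa\sum_{i\geq j}2^{j-i}\epsilon_ik_{i+1}.\]
We claim that $k_{j+1}\leq\frac32k_j$ for all $j$. This is true for large $j$, because $k_j$ has a finite positive limit. If it is true for all indices $i>j$, then
\begin{equation}\label{ratio}
1-\frac{k_j}{k_{j+1}}\leq C\kappa\sum_{i\geq j}\Big(\frac34\Big)^{i-j}\epsilon_i\leq4C\eta\leq\frac13
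\end{equation}
for small $\eta$. The claim, and \eqref{ratio} for every $j$, follow by downward induction. Therefore $\ln(k_{j+1}/k_j)\leq\frac32(1-k_j/k_{j+1})$. Summing the first inequality of \eqref{ratio} we obtain $\kappa\sup v\leq6C\kappa\sum_i\epsilon_i$, and we conclude by \eqref{dyadic}.
\end{proof}

By truncating $f$ and applying the case $\kappa=0$, we see that for each $f\in\K$ the equation $-\Delta v=f$ has a unique solution $v=Gf\in X$, and that $\|Gf\|_\infty\leq C(N,|\Omega|)K_f(1)$.

\section{A quantitative comparison principle}\label{S3}

The difference of two solutions satisfies an equation with a drift of size $|\nabla u_2|$. In our setting this drift is only known to be in $L^2$. We remove it by taking a high power of the difference and multiplying by a bounded weight. Note that the constants below do not depend on $u_1$.

\begin{theorem}\label{comp}
Let $u_1,u_2\in X$ and $f_1,f_2\in\K$ satisfy
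\[-\Delta u_i+c_-u_i=\mu|\nabla u_i|^2+f_i,\qquad i=1,2,\]
and let $L\geq\|u_2\|_\infty+K_{f_2}(1)$. There exist $m\geq4$ and $C>0$, depending only on $N$, $|\Omega|$, $\nu$ and $L$, with the following property. For $k\geq0$, set $E=\{u_1-u_2>k\}$ and $W=(e^{\nu(u_1-u_2-k)}-1)^+$. Then there is $\Psi\in X$ such that
\[W^m\leq\Psi\leq CW^m\qquad\text{and}\qquad-\Delta\Psi\leq C(f_1-f_2)^+\chi_E\,(1+\Psi)\ \text{ on }\Omega.\]
\end{theorem}

\begin{proof}
Put $b=2\nu|\nabla u_2|$.

\step{1}{There is $Y\in H^1(\Omega)$ with $1\leq Y\leq C$ and}
\begin{equation}\label{Y}
-\Delta Y\leq-Yb^2-\frac{|\nabla Y|^2}{Y}\qquad\text{on }\Omega.
\end{equation}

Let $\Phi(s)=2\cosh(2\nu s)$ and $L'=\Phi'(L)$. Since $\Phi''-\nu|\Phi'|\geq4\nu^2$ and $s\Phi'(s)\geq0$, testing the equation of $u_2$ with $\Phi'(u_2)\varphi$ gives
\[-\Delta\Phi(u_2)=\big(\mu\Phi'(u_2)-\Phi''(u_2)\big)|\nabla u_2|^2-c_-u_2\Phi'(u_2)+f_2\Phi'(u_2)\leq-b^2+L'|f_2|.\]
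Let $Z=L'G|f_2|$ and $Q=\Phi(u_2)+\|Z\|_\infty-Z$. Then $0\leq Q\leq C$ and $-\Delta Q\leq-b^2$. The function $Y=e^Q$ satisfies \eqref{Y}.

\step{2}{Conclusion.}

The function $z=u_1-u_2$ solves
\[-\Delta z+c_-z=\mu|\nabla z|^2+2\mu\nabla u_2\cdot\nabla z+f_1-f_2.\]
We test with $\nu e^{\nu(z-k)}\varphi$, where $\varphi\geq0$ vanishes outside $E$. As $c_-z\geq0$ on $E$, we get
\begin{equation}\label{W}
-\Delta W\leq b|\nabla W|+F\ \text{ on }E,\qquad F:=\nu(1+W)(f_1-f_2)^+.
\end{equation}
Fix $m$, depending only on the allowed quantities, such that $m\geq4\|Y\|_\infty$, and set $\Psi=e^YW^m\in X$. Given $0\leq\varphi\in X$, we test \eqref{W} with $me^YW^{m-1}\varphi$ and \eqref{Y} with $\Psi\varphi$, and we add the results. With the notation
\[\xi=mW^{m/2-1}\nabla W,\qquad\zeta=W^{m/2}\nabla Y,\qquad\beta=W^{m/2}b,\]
this gives
\[\int\nabla\Psi\cdot\nabla\varphi+\int e^Y\mathcal Q\,\varphi\leq\int me^YW^{m-1}F\varphi,\]
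where
\[\mathcal Q=\Big(1-\frac1m\Big)|\xi|^2+2\xi\cdot\zeta+\Big(1+\frac1Y\Big)|\zeta|^2+Y\beta^2-\beta|\xi|.\]
Minimizing in $\zeta$ and $\beta$, and using $1\leq Y\leq m/4$, we find
\[\mathcal Q\geq\Big(\frac1{1+Y}-\frac1{4Y}-\frac1m\Big)|\xi|^2\geq0.\]
Since $W^{m-1}(1+W)\leq2(1+\Psi)\chi_E$, the theorem is proved.
\end{proof}

\begin{cor}\label{stab}
For $L>0$, let $\mathcal S_L$ be the set of those $u\in X$ with $\|u\|_\infty\leq L$ which solve
\[-\Delta u+c_-u=\mu|\nabla u|^2+h+c_+\xi\]
for some $\xi$ with $\|\xi\|_\infty\leq L$. There exist $m,C>0$ such that the following hold.
\begin{itemize}
\item[1)] If $u_1,u_2\in\mathcal S_L$ correspond to $\xi_1,\xi_2$, and $\xi_1-\xi_2\leq\delta$ on $\{u_1>u_2\}$ for some $\delta\geq0$, then $u_1-u_2\leq C\delta^{1/m}$.
\item[2)] $\mathcal S_L$ is relatively compact in $L^\infty(\Omega)$.
\end{itemize}
\end{cor}

\begin{proof}
For $u_1,u_2\in\mathcal S_L$, the function $\Psi$ of Theorem \ref{comp} is uniformly bounded, vanishes outside $E$, and satisfies $\Psi\geq(\nu(u_1-u_2-k)^+)^m$. In case 1) we take $k=0$. Then $-\Delta\Psi\leq C\delta c_+$, and so $\Psi\leq C\delta$. For arbitrary $k>0$ we have $-\Delta\Psi\leq Cc_+$, and Lemma \ref{top} yields
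\begin{equation}\label{cauchy}
\|(u_1-u_2-k)^+\|_\infty^m\leq CK_{c_+}\big(|\{u_1-u_2>k\}|^{1/N}\big).
\end{equation}
Testing the equation with $\sinh(2\nu u)$ shows that $\mathcal S_L$ is bounded in $H^1_0(\Omega)$. Hence every sequence in $\mathcal S_L$ has a subsequence which is Cauchy in measure. By \eqref{cauchy}, this subsequence is Cauchy in $L^\infty(\Omega)$.
\end{proof}

\section{A priori bound}\label{S4}

In this section we prove Theorem \ref{main}. The positivity of $\mu$ enters only through the following inequality.

\begin{lemma}\label{cacc}
Assume \eqref{A}, and let $u$ solve \eqref{P} with $\lambda\geq0$. For every Lipschitz function $\varphi$ with compact support in $\omega$,
\begin{equation}\label{eqcacc}
\int\Big(\frac{\mu_1}4|\nabla u^+|^2+\lambda c_+u^+\Big)\varphi^2\leq\frac4{\mu_1}\int|\nabla\varphi|^2+\int\Big(c_-u^++|h|+\frac{\lambda c_+}{\mu_1}\Big)\varphi^2.
\end{equation}
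\end{lemma}

\begin{proof}
Let $\beta(s)=e^{-\mu_1s^-/2}$. Then $0<\beta\leq1$, $\beta'\leq\mu_1\beta/2$ and $s^+-1/\mu_1\leq s\beta(s)\leq s^+$. Testing \eqref{P} with $\beta(u)\varphi^2$, we get
\[\int\Big(\frac{\mu_1}2|\nabla u|^2+\lambda c_+u\Big)\beta(u)\varphi^2\leq2\int\beta(u)\varphi\nabla u\cdot\nabla\varphi+\int(c_-u^++|h|)\varphi^2.\]
The first term on the right is at most $\frac{\mu_1}4\int\beta(u)|\nabla u|^2\varphi^2+\frac4{\mu_1}\int|\nabla\varphi|^2$, and \eqref{eqcacc} follows.
\end{proof}

Next we turn such an inequality into an estimate of the level sets, up to $\partial\omega$. For $F=0$ this is an estimate of John--Nirenberg type.

\begin{lemma}\label{JN}
Let $\omega\subset\Omega$ be a finite union of Lipschitz domains. Let $U\in H^1(\omega)$ and $F\in L^1(\omega)$ be non-negative, and assume that
\begin{equation}\label{hypJN}
\int|\nabla U|^2\varphi^2\leq\int|\nabla\varphi|^2+\int F\varphi^2
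\end{equation}
for all Lipschitz $\varphi$ with compact support in $\omega$. Then, for every $r\in(0,1/2]$, the inequality
\[U\leq C\Big(\int_\omega U+\ln\frac1r+I_F(r)\Big)\]
holds in $\omega$ outside a set of measure at most $r^N$. The constant $C$ does not depend on $U$, $F$ or $r$.
\end{lemma}

\begin{proof}
By \eqref{doubling} we may replace $r$ by a fixed small multiple of it. It is thus enough to consider small $r$, and to find an exceptional set of measure at most $Cr^N$.

We use two standard properties of Lipschitz domains, both of which pass to finite unions. First, the sets $\omega_\delta=\{x\in\omega:d(x,\partial\omega)>\delta\}$ satisfy $|\omega\setminus\omega_\delta|\leq C\delta$. Second, there are $\theta\in(0,1/4)$ and $s_0\in(0,1)$ such that each $x\in\omega$ admits a unit vector $\mathbf e$ with $B(x+s\mathbf e,3\theta s)\subset\omega$ for all $s\in(0,s_0]$.

\step{1}{The exceptional set.}

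Let $\delta=r^N$ and $\epsilon=r^{2N}$. For $x\in\omega_{4\delta}$ put $D(x)=\fint_{B(0,2\epsilon)}|U(x+y)-U(x)|\,dy$. By \eqref{hypJN} with a cut-off function,
\[\int_{\omega_{4\delta}}D^2\leq4\epsilon^2\int_{\omega_{2\delta}}|\nabla U|^2\leq C\epsilon^2(\delta^{-2}+\|F\|_1)\leq Cr^{2N}(1+\|F\|_1).\]
Moreover, the Hardy--Littlewood maximal function satisfies $(\mathcal MF)^*\leq CF^{**}$, see \cite[Chapter 3, Theorem 3.8]{BS}. Hence all $x\in\omega$ outside a set of measure $Cr^N$ satisfy
\begin{equation}\label{good}
x\in\omega_{4\delta},\qquad D(x)^2\leq1+\|F\|_1,\qquad\mathcal MF(x)\leq C\widehat F(r).
\end{equation}

\step{2}{The estimate at a point $x$ satisfying \eqref{good}.}

Let $B_s=B(x+s\mathbf e,\theta s)$, let $2B_s$ be the concentric ball of double radius, and set $\phi(s)=\fint_{B_s}U$. Then $\phi(s_0)\leq C\int_\omega U$ and $|U(x)-\phi(\epsilon)|\leq CD(x)$. Writing $\phi(s)=\fint_{B(0,1)}U(x+s\mathbf e+\theta sy)\,dy$ and using \eqref{hypJN} in $2B_s$, we obtain
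\[|\phi'(s)|\leq2\fint_{B_s}|\nabla U|\leq\frac Cs+C\Big(\fint_{2B_s}F\Big)^{1/2}.\]
We integrate over $(\epsilon,s_0)$. In view of \eqref{good} and \eqref{doubling}, it remains to show that
\[J:=\int_\epsilon^{s_0}\Big(\fint_{2B_s}F\Big)^{1/2}ds\leq CI_F(r).\]
If $N\geq3$, we bound the mean by $C\mathcal MF(x)$ for $s\leq r$, and by $C\widehat F(s)$ for $s\geq r$. This gives $J\leq Cr\widehat F(r)^{1/2}+CI_F(r)\leq CI_F(r)$. If $N=2$, we note that $s/2\leq|y-x|\leq3s/2$ for $y\in2B_s$. The Cauchy--Schwarz inequality and Fubini's theorem then give
\[J^2\leq C\ln\frac1\epsilon\int_0^{s_0}\Big(\int_{2B_s}F\Big)\frac{ds}s\leq C\|F\|_1\ln\frac1r.\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Write $\omega$ as a finite union of Lipschitz domains $\omega^i$. Discarding some of them, we may assume that $c_+\not\equiv0$ in each $\omega^i$. Suppose, by contradiction, that $u_n$ solves $(P_{\lambda_n})$ with $\lambda_n\in[\Lambda_1,\Lambda_2]$ and
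\[t_n:=\sup_\Omega u_n\to\infty.\]
We may assume that $\lambda_n\to\lambda>0$. We pass to subsequences without notice, and $n$ is always large.

\step{1}{$\int_\omega u_n^+=o(t_n)$.}

Let $v_n=u_n^+/t_n$, so that $0\leq v_n\leq1$. Dividing \eqref{eqcacc} by $t_n^2$, we see that $\nabla v_n\to0$ in $L^2_{loc}(\omega)$. Thus $v_n$ converges a.e. in $\omega^i$ to a constant $\kappa_i\geq0$. We now divide \eqref{eqcacc} by $t_n$. Dominated convergence gives
\[\kappa_i\int(\lambda c_+-c_-)\varphi^2\leq0\qquad\text{for all }\varphi\in\mathcal C_c^\infty(\omega^i).\]
Hence $\kappa_i(\lambda c_+-c_-)\leq0$ a.e. in $\omega^i$. Since $c_-=0$ a.e. on $\{c_+>0\}$, this forces $\kappa_i=0$.

\step{2}{There are $r_n\to0$ such that $E_n=\{x\in\omega:u_n(x)>t_n/4\}$ satisfies}
\begin{equation}\label{rn}
|E_n|\leq r_n^N,\qquad t_n\,a_{c_+}(r_n)\to0,\qquad\ln\frac1{r_n}=o(t_n).
\end{equation}

Put $a=a_{c_+}$ and $\Theta(r)=\ln\frac1r+I_{c_-\chi_\omega}(r)^2$. The hypothesis $\ell(c_+,c_-\chi_\omega)=0$ implies that $a(r)\Theta(r)\to0$ as $r\to0$. For $N\geq3$ this is because $\Theta$ is decreasing. For $N=2$ it is because $\rho^2\widehat{c_+}(\rho)=o(|\ln\rho|^{-2})$ gives $K_{c_+}(r)=o(|\ln r|^{-1})$.

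The function $\Theta/a$ is continuous on $(0,1/2]$ and tends to $\infty$ at $0$. So there are $r_n\to0$ with $t_n^2=\Theta(r_n)/a(r_n)$, and then
\[t_na(r_n)=\frac{\Theta(r_n)}{t_n}=\big(a(r_n)\Theta(r_n)\big)^{1/2}\to0.\]
By Lemma \ref{cacc}, inequality \eqref{hypJN} holds for
\[U=\frac{\mu_1}4u_n^+,\qquad F=\frac{\mu_1}4\Big(t_nc_-+|h|+\frac{\Lambda_2c_+}{\mu_1}\Big)\chi_\omega.\]
By \eqref{inK}, $I_F(r_n)\leq C(t_n\Theta(r_n))^{1/2}=o(t_n)$. Lemma \ref{JN} and Step 1 now give $|E_n|\leq r_n^N$.

\step{3}{$|\{x\in\Omega:u_n(x)>t_n/2\}|\leq r_n^N$.}

Fix one term $(\tilde\lambda,\tilde u)$ of the sequence. We apply Theorem \ref{comp} to the pair $(u_n,\tilde u)$, with
\[f_1=\lambda_nc_+u_n+h,\qquad f_2=\tilde\lambda c_+\tilde u+h,\qquad k=t_n/3.\]
Here $(f_1-f_2)^+\leq2\Lambda_2t_nc_+$ and $\{u_n-\tilde u>k\}\subset\{u_n>t_n/4\}$. Since $c_+$ vanishes outside $\omega$, we obtain $\Psi_n\in X$ with
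\[-\Delta\Psi_n\leq Ct_nc_+\chi_{E_n}(1+\Psi_n)\qquad\text{on }\Omega,\]
where $C$ does not depend on $n$. Testing with $\Psi_n$ and using Lemma \ref{form}, we get
\[\|\nabla\Psi_n\|_2^2\leq Ct_na(r_n)\big(1+\|\nabla\Psi_n\|_2^2\big).\]
By \eqref{rn} and Poincar\'e's inequality, $\|\Psi_n\|_2\leq1$. On $\{u_n>t_n/2\}$ we have $u_n-\tilde u-k\geq t_n/7$, and hence $\Psi_n\geq e^{\nu t_n/8}$. The measure of this set is therefore at most $e^{-\nu t_n/4}$, which is less than $r_n^N$ by \eqref{rn}.

\step{4}{Conclusion.}

Let $g_n=\Lambda_2t_nc_++|h|$. Then $-\Delta u_n\leq\nu|\nabla u_n|^2+g_n$ on $\{u_n>t_n/2\}$, and
\[a_{g_n}(r_n)\leq\Lambda_2t_na(r_n)+a_h(r_n)\to0.\]
By Step 3, Lemma \ref{top} applies and gives
\[t_n\leq\frac{t_n}2+C\big(\Lambda_2t_nK_{c_+}(r_n)+K_h(r_n)\big)=\frac{t_n}2+o(t_n).\]
This contradiction proves the theorem.
\end{proof}

\section{Unbounded sequences of solutions}\label{S5}

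We first describe a construction common to Theorem \ref{sharp} and Theorem \ref{limits}, 1). Let $\Omega$ be the unit ball, $h\equiv0$ and $\Lambda>0$. Given points $x_j$ and numbers $0<r_j\leq1/100$ and $\gamma_j>0$, $j\geq1$, put $B_j=B(x_j,r_j)$ and
\[
B_j'=B(x_j,2r_j),\quad A_j=\gamma_jr_j^2\quad\text{if }N\geq3,\qquad
B_j'=B(x_j,\sqrt{r_j}),\quad A_j=\gamma_jr_j^2\ln\frac1{r_j}\quad\text{if }N=2.
\]
We consider coefficients such that
\begin{equation}\label{islands}
\left\{\begin{aligned}
&\text{the balls }B_j'\subset\Omega\text{ are pairwise disjoint},\qquad c_+=\textstyle\sum_j\gamma_j\chi_{B_j},\qquad\Lambda\sum_jA_j\leq\eta_0,\\
&0\leq c_-\in L^1(\Omega),\qquad|\mu|\leq1,\qquad c_-=0\text{ and }\mu=1\text{ in }\textstyle\bigcup_jB_j'.
\end{aligned}\right.
\end{equation}
Then $K_{c_+}(1)\leq C\sum_jA_j$, so $c_+\in\K$. Let $g(s)=(1+s)\ln(1+s)$. We fix $\eta_0=\eta_0(N)\leq1$ so small that
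\[\Gamma:=\Lambda g(1)\,Gc_+\leq1/2.\]
Let $G_j$ be the Green operator of $B_j'$. For bounded $\phi\geq0$ we have, with $C=C(N)$,
\begin{equation}\label{green}
\|G(\gamma_j\chi_{B_j}\phi)\|_\infty\leq CA_j\Big(\fint_{B_j}\phi^N\Big)^{1/N},\qquad
\inf_{B_j}G_j(\gamma_j\chi_{B_j}\phi)\geq\frac{A_j}C\fint_{B_j}\phi.
\end{equation}
The first inequality follows from H\"older's inequality, since the kernel of $G$ is at most $C|x-y|^{2-N}$, or $C\ln(2/|x-y|)$ if $N=2$. The second holds because on $B_j\times B_j$ the kernel of $G_j$ is at least $r_j^{2-N}/C$, or $\ln(1/r_j)/C$ if $N=2$.

For $\phi$ in the cone $\mathcal P=\{\phi\in L^\infty(\Omega):\phi\geq0\}$, consider
\begin{equation}\label{defS}
-\Delta u+c_-u=\mu|\nabla u|^2+c_+\phi e^{-u},\qquad u\in X.
\end{equation}
The functions $0$ and $\ln(1+G(c_+\phi))$ are a lower and an upper solution, so Theorem \ref{BMP} provides a solution $u$ between them. By Corollary \ref{stab} it is unique, and $S\phi:=e^u-1$ defines a completely continuous map $S:\mathcal P\to\mathcal P$. The function $w=S\phi$ satisfies
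\begin{equation}\label{eqw}
-\Delta w+c_-g(w)+(1-\mu)\frac{|\nabla w|^2}{1+w}=c_+\phi.
\end{equation}
In particular $w\leq G(c_+\phi)$ in $\Omega$, and $w\geq G_j(c_+\phi)$ in $B_j'$. For $w\in\mathcal P$, let $w_{(j)}$ be equal to $w$ in $B_j$ and to $\min\{w,1\}$ elsewhere.

\begin{lemma}\label{peak}
Assume \eqref{islands}. For all $\lambda\in(0,\Lambda]$ and $j\geq1$ there is $w\in\mathcal P$ such that $w=S(\lambda g(w_{(j)}))$ and
\begin{equation}\label{height}
\frac1{C_1\lambda A_j}\leq\ln(1+\|w\|_\infty)\leq\frac{C_1}{\lambda A_j},\qquad C_1=C_1(N).
\end{equation}
\end{lemma}

\begin{proof}
For $s\geq0$ let $T_sw=S(\lambda g(w_{(j)})+\lambda s\chi_{B_j})$. Suppose that $w=T_sw$, and put
\[\tau=\|w\|_\infty,\qquad\iota=\inf_{B_j}w,\qquad J=s+\fint_{B_j}g(w).\]
By \eqref{green}, $\lambda A_jJ\leq C\iota$. Since $J\geq s+g(\iota)$, it follows that $\ln(1+\iota)\leq C/(\lambda A_j)$, and that $s$ is bounded independently of $w$. Using \eqref{green} again, together with $\Gamma\leq1/2$ and $\lambda A_j\leq1$, we find
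\[\tau\leq\frac12+C\lambda A_j\big(s+g(\tau)^{1-1/N}J^{1/N}\big)\leq\frac12+C\iota+C(1+\tau)^{1-1/(2N)}\iota^{1/N}.\]
Thus $1+\tau\leq C(1+\iota)^2$. This gives the upper bound in \eqref{height} for the fixed points of every $T_s$.

As $T_s$ has no fixed point for large $s$, the fixed point index \cite{Am} of $T_0$ in a large ball of $\mathcal P$ is $0$. On the other hand, $T_0w\leq\Gamma\leq1/2$ if $\|w\|_\infty\leq1$, so the index in the unit ball is $1$. Hence $T_0$ has a fixed point with $\tau>1$. It satisfies $(1+\tau)/4\leq\tau-1/2\leq C\lambda A_jg(\tau)$, which is the lower bound in \eqref{height}.
\end{proof}

If the function $w$ of Lemma \ref{peak} satisfies
\begin{equation}\label{small}
w\leq1\quad\text{in }B_i\text{ for all }i\neq j,
\end{equation}
then $u_j=\ln(1+w)$ solves \eqref{P}. Since $A_j\to0$, \eqref{height} shows that $\sup u_j\to\infty$. It therefore suffices to arrange \eqref{small} for all large $j$.

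\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Let $m_\pm(\rho)=\rho^N\widehat{f_\pm}(\rho)=\int_0^{\rho^N}f_\pm^*$. We take $\gamma_j=\delta\widehat{f_+}(r_j)$, where $\delta=\delta(N)\in(0,1]$ is fixed in Step 2. The radii $r_j$ are extracted from a sequence along which the upper limit defining $\ell$ is attained. By \eqref{inK}, we can ensure that $\Lambda A_j\leq2^{-j}\eta_0$. In Steps 1 to 3 we assume $N\geq3$, and we write $I=I_{f_-}$ and $\Theta(r)=\ln\frac1r+I(r)^2$.

\step{1}{The profile of $c_-$.}

For $0<r\leq1/4$ and $\rho\geq r$ let
\[V_r(\rho)=\rho^{2-2N}\int_0^{\rho^N}\max\{s^{1/N},r\}^{N-2}f_-^*(s)\,ds.\]
Directly from the definition, and from Fubini's theorem for the last property,
\begin{equation}\label{V1}
\rho^{N-1}V_r(\rho)^{1/2}\text{ is non-decreasing},\qquad V_r\leq\widehat{f_-},\qquad\int_r^RV_r(\rho)\rho^{N-1}d\rho\leq m_-(R)\ \text{ for }R\geq r.
\end{equation}
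We claim that also
\begin{equation}\label{V2}
I(r)\leq C(N)\int_{2r}^1V_r^{1/2}.
\end{equation}
We may assume $f_-\not\equiv0$. Integrating by parts in $I(r)=\int_r^1\rho^{-N/2}m_-(\rho)^{1/2}d\rho$ and using $f_-^*\leq f_-^{**}$, we get
\[I(r)\leq2r\widehat{f_-}(r)^{1/2}+3\int_r^1f_-^*(\rho^N)^{1/2}d\rho\leq5r\widehat{f_-}(r)^{1/2}+3\int_{2r}^1f_-^*(\rho^N)^{1/2}d\rho.\]
Since $V_r(\rho)\geq(r/\rho)^{2N-2}\widehat{f_-}(r)$ and $V_r(\rho)\geq\frac12f_-^*(\rho^N)$, \eqref{V2} follows.

\step{2}{The coefficients.}

Fix pairwise disjoint balls $B(x_j,d_j)\subset\Omega$. We choose $R_1,r_1,R_2,r_2,\dots$ in this order, each one small in terms of the preceding ones, so that
\begin{gather}
2r_j<R_j,\qquad R_{j+1}\leq r_j,\qquad m_\pm(R_{j+1})\leq\tfrac12m_\pm(r_j),\label{lac}\\
L_j:=\tfrac14(d_j/R_j)^{N-2}\geq\max\big\{e,\ 3R_j\widehat{f_-}(R_j)^{1/2}\big\}.\label{Lj}
\end{gather}
Condition \eqref{Lj} holds for small $R_j$ because $R\widehat{f_-}(R)^{1/2}\leq\|f_-\|_1^{1/2}R^{1-N/2}$. One more smallness condition on $r_j$ is imposed in Step 3. Define
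\[c_-(x)=\delta V_{r_j}(|x-x_j|)\quad\text{if }2r_j<|x-x_j|<R_j\text{ for some }j,\qquad c_-(x)=0\quad\text{otherwise}.\]

Let us check that $c_\pm^{**}\leq f_\pm^{**}$. Given $\rho>0$, let $Z$ be the union of the balls $B(x_j,\min\{\rho,R_j\})$ over those $j$ with $r_j<\rho$. Outside $Z$ we have $c_\pm\leq\delta\widehat{f_\pm}(\rho)$. By \eqref{V1} and \eqref{lac},
\[\int_Zc_\pm\leq C\delta\sum_{r_j<\rho}m_\pm(\min\{\rho,R_j\})\leq2C\delta\,m_\pm(\rho).\]
Thus $\int_Ec_\pm\leq(1+2C)\delta\,m_\pm(\rho)$ whenever $|E|\leq\rho^N$, and we take $\delta=1/(1+2C)$. Both \eqref{islands} and \eqref{A} are then satisfied.

\step{3}{A barrier.}

We drop the index $j$ from $r_j,R_j,d_j,L_j$, and we write $V=V_r$ and $\rho=|x-x_j|$. Let
\[\psi(\rho)=1+\Big(\frac\delta6\Big)^{1/2}\int_\rho^RV^{1/2},\qquad
\overline w=\frac14\Big(\frac d\rho\Big)^{N-2}+\begin{cases}e^{\psi^2}-e+L&\text{if }2r\leq\rho\leq R,\\ L(R/\rho)^{N-2}&\text{if }\rho\geq R.\end{cases}\]
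For $2r<\rho<R$, \eqref{V1} gives $\Delta\psi\leq0$. Since $\psi\geq1$ and $1+\overline w\geq e^{\psi^2}$, we have there
\[\Delta\overline w\leq(2+4\psi^2)(\psi')^2e^{\psi^2}\leq\delta V\psi^2e^{\psi^2}\leq c_-g(\overline w).\]
For $\rho>R$, $\overline w$ is harmonic. At $\rho=R$ it is continuous and, by \eqref{Lj},
\[\overline w'(R^+)-\overline w'(R^-)=-(N-2)\frac LR+2e\Big(\frac{\delta V(R)}6\Big)^{1/2}\leq0.\]
Hence $-\Delta\overline w+c_-g(\overline w)\geq0$ weakly in $\Omega\setminus\overline{B_j'}$. Moreover,
\[\ln(1+\overline w(2r))\geq\max\Big\{\psi(2r)^2,\ \ln\Big(\frac14\Big(\frac d{2r}\Big)^{N-2}\Big)\Big\},\]
and $\int_{2r}^RV^{1/2}\geq I(r)/C-I(R)$ by \eqref{V1} and \eqref{V2}. Since $\Theta(r)\to\infty$ as $r\to0$, there is $C_2=C_2(N)$ such that
\[\ln(1+\overline w(2r))\geq\Theta(r)/C_2\]
as soon as $r$ is small in terms of $d$ and $R$. This is our last condition on $r_j$.

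Now let $C_1C_2/(\delta\ell)<\lambda\leq\Lambda$, and let $w$ be given by Lemma \ref{peak}. As $A_j\Theta(r_j)\to\delta\ell$, \eqref{height} gives $\|w\|_\infty\leq\overline w(2r_j)$ for large $j$. In $\Omega\setminus\overline{B_j'}$ we have, by \eqref{eqw},
\[-\Delta w+c_-g(w)\leq\Lambda g(1)c_+\leq-\Delta(\overline w+\Gamma)+c_-g(\overline w+\Gamma).\]
Testing with $(w-\overline w-\Gamma)^+$ and using that $g$ is increasing, we obtain $w\leq\overline w+\Gamma$. For $\rho\geq d_j$ this gives $w\leq1$, and \eqref{small} is proved.

\step{4}{The case $N=2$.}

We take $c_-\equiv0$ and place the balls near the boundary. Fix $y_j\in\partial\Omega$ and $d_j\in(0,1)$ such that the balls $B(y_j,2d_j)$ are pairwise disjoint. Choose decreasing $r_j$ with $r_j^{1/4}\leq d_j^2/2$ and $m_+(r_{j+1})\leq\frac12m_+(r_j)$, and let $x_j=(1-\sqrt{r_j})y_j$. Then \eqref{islands} holds. The argument of Step 2, with $R_j=r_j$, shows that $c_+^{**}\leq f_+^{**}$ for a suitable absolute constant $\delta$. For $y\in B_j$ and $x\in B_i$, $i\neq j$, the Green function of the disc satisfies
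\[\frac1{4\pi}\ln\Big(1+\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2}\Big)\leq\frac{\sqrt{r_j}}{\pi d_j^2}.\]
Since $\lambda\gamma_jr_j^2\leq1$, the function of Lemma \ref{peak} satisfies $w\leq\frac12+g(\|w\|_\infty)\sqrt{r_j}/d_j^2$ in $B_i$. We also have $A_j\ln(1/r_j)\to\delta\ell$. If $\lambda>8C_1/(\delta\ell)$ and $j$ is large, \eqref{height} therefore gives $g(\|w\|_\infty)\leq(1+\|w\|_\infty)^2\leq r_j^{-1/4}$, and \eqref{small} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{scales}}]
1) By H\"older's inequality, $r^2\widehat{c_+}(r)=O(r^{2-N/q})$. This gives $\ell=0$ if $N=2$, and in that dimension the condition on $p$ and $q$ always holds. Let $N\geq3$ and $f=c_-\chi_\omega$. If $p\geq N/2$, then $I_f(r)=O(\ln\frac1r)$ and $\ell=0$. If $p<N/2$, then $\widehat f(r)=o(r^{-N/p})$ by the absolute continuity of the integral, and so $I_f(r)^2=o(r^{2-N/p})$. Thus $\ell=0$ if $1/p+1/q\leq4/N$, and Theorem \ref{main} applies.

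If $1/p+1/q>4/N$, then $N\geq3$, and we can choose $\alpha_+\in[0,2)$ and $\alpha_->2$ with $\alpha_++\alpha_->4$ such that $f_+=|x|^{-\alpha_+}\in L^q$ and $f_-=|x|^{-\alpha_-}\in L^p$ in the unit ball. Then $\ell(f_+,f_-)=\infty$, and Theorem \ref{sharp} applies.

2) If $|E|\leq r^N$, then
\[\int_Ec_+\leq r^{N-1}+r^{N-2}\Big(\int_{\{c_+>1/r\}}c_+^{N/2}\Big)^{2/N}.\]
Hence $r^2\widehat{c_+}(r)=o(|\ln r|^{-2\beta/N})$. By \eqref{inK}, $\ell=0$ if $\beta\geq\beta_N$. If $\beta<\beta_N$, let
\[\rho_j=e^{-2^j},\qquad f_+=\sup_j\,2^{-j\sigma}\rho_j^{-2}\chi_{B(0,\rho_j)},\]
where $2\beta/N<\sigma<2\beta_N/N$, and $\sigma>1$ if $N=2$. Then $f_+\in\K$, $\int f_+^{N/2}\ln^\beta(e+f_+)\leq C\sum_j2^{j(\beta-\sigma N/2)}<\infty$ and $\ell(f_+,0)=\infty$. We conclude by Theorem \ref{sharp}, since $s\mapsto s^{N/2}\ln^\beta(e+s)$ is increasing and convex.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{limits}}]
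1) Fix pairwise disjoint balls $B(x_j,d_j)\subset\Omega$ whose centres converge to a point of $\partial\Omega$. Take $\gamma_j=1$, $\mu=1$ in $\bigcup_jB_j'$ and $\mu=-1$ elsewhere. Let $\pi_j\in H^1_0(\Omega)$ be the capacitary potential of $\overline{B_j'}$ in $\Omega$. Points have zero capacity, so we can choose $r_j$ so small that \eqref{islands} holds, $\|\nabla\pi_j\|_2\leq2^{-j}$, and $\pi_j\leq2^{-j}/3$ outside $B(x_j,d_j/2)$. Then $\Pi=\sum_j\pi_j\in H^1_0(\Omega)$ is superharmonic, and $\Pi\geq1$ in $\bigcup_jB_j'$.

Let $w$ be given by Lemma \ref{peak}, $u=\ln(1+w)$ and $\zeta=1-e^{-u}<1$. By \eqref{defS}, $-\Delta\zeta$ is an integrable function which vanishes outside $\bigcup_iB_i'$. Testing with $(\zeta-\Pi)^+$ gives $\zeta\leq\Pi$. Hence $\zeta\leq1/3$, that is $w\leq1/2$, outside $\bigcup_iB(x_i,d_i/2)$. For $i\neq j$, the function $w-\Gamma$ is subharmonic in $B(x_i,d_i)$ by \eqref{eqw}. So $w\leq1/2+\Gamma\leq1$ there, and \eqref{small} holds.

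\medbreak
2) Let $\mu_0=1$ in $(0,2)$ and $\mu_0=-1$ in $(2,4)$. For large $T$ we construct $\lambda=\lambda(T)$ and an increasing solution $y\in W^{2,\infty}(0,4)$ of
\[-y''=(\lambda\chi_{(0,1)}-\chi_{(3,4)})y+\mu_0(y')^2,\qquad y'(0)=0,\quad y(3)=-T,\quad y(4)=0.\]

In $(3,4)$ the equation is satisfied if
\[(y')^2=\phi(y):=\kappa e^{2y}+\tfrac12(e^{2y}-1-2y),\qquad\kappa>0.\]
The integral $\int_{-T}^0\phi^{-1/2}$ decreases from $\infty$ to $0$ as $\kappa$ runs over $(0,\infty)$, and we choose $\kappa$ so that it equals $1$. Then $1\leq\kappa^{-1/2}e^T$, and so $\sigma:=y'(3)$ satisfies $\sigma^2=T+O(1)$.

In $(1,3)$ we take $y'(s)=(\sigma^{-1}+1-|s-2|)^{-1}$. Then $y'(1)=\sigma$ and $y(1)=-T-2\ln(1+\sigma)$.

In $(0,1)$ we write $y=z-t$, where $t=D-y(1)$ and $z$ increases from $0$ to some $D\in(0,2\sigma]$. The equation and the condition $y'(0)=0$ are satisfied if
\[(z')^2=\lambda Q(z),\qquad Q(z):=(t+\tfrac12)(1-e^{-2z})-z.\]
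The conditions at $s=1$ read $\sqrt\lambda=\int_0^DQ^{-1/2}$ and $\lambda Q(D)=\sigma^2$. Since $z\leq(1+z)(1-e^{-2z})$, we have $Q(z)=(1+o(1))T(1-e^{-2z})$ as $T\to\infty$, uniformly for $0<z\leq D\leq2\sigma$. Therefore
\[Q(D)^{1/2}\int_0^DQ^{-1/2}=(1+o(1))\int_0^D\Big(\frac{1-e^{-2D}}{1-e^{-2z}}\Big)^{1/2}dz.\]
This continuous function of $D$ tends to $0$ as $D\to0$ and exceeds $\sigma$ at $D=2\sigma$. We choose $D$ where it equals $\sigma$, and put $\lambda=\sigma^2/Q(D)$. Both conditions then hold. As $T\to\infty$ we have $D\to\infty$, and so $\lambda\to1$.

Finally, let $\Omega=\{1<|x|<2\}$, and let $H$ be the harmonic function equal to $-4$ and $4$ on the two components of $\partial\Omega$. Then $u=y(|H|)$ solves \eqref{P} with
\[c_+=|\nabla H|^2\chi_{\{|H|<1\}},\qquad c_-=|\nabla H|^2\chi_{\{|H|>3\}},\qquad\mu=\mu_0(|H|).\]
These coefficients do not depend on $T$ and satisfy \eqref{A} and \eqref{thick}, while $\inf_\Omega u\leq-T$.
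\end{proof}

\section{Proof of Theorem \ref{mult}}\label{S6}

We start by excluding large values of $\lambda$.

\begin{lemma}\label{large}
Under the hypotheses of Theorem \ref{mult}, there is $\overline\Lambda>0$ such that \eqref{P} has no solution $u\geq u_0$ for $\lambda\geq\overline\Lambda$.
\end{lemma}

\begin{proof}
Fix $\varphi\in\mathcal C_c^\infty(\omega)$ with $\int c_+\min\{1,u_0\}\varphi^2>0$. If $\lambda>0$ and $u\geq u_0$ solves \eqref{P}, then $z=u-u_0\geq0$ satisfies
\[-\Delta z+c_-z=\mu|\nabla z|^2+2\mu\nabla u_0\cdot\nabla z+\lambda c_+(z+u_0).\]
We test with $\varphi^2/(1+z)$. Since $\mu\geq0$ in $\omega$, we obtain, with $\xi=\varphi\nabla z/(1+z)$,
\[\lambda\int c_+\min\{1,u_0\}\varphi^2\leq\int\big(2\xi\cdot(\nabla\varphi-\mu\varphi\nabla u_0)-|\xi|^2+c_-\varphi^2\big)\leq\int\big(|\nabla\varphi-\mu\varphi\nabla u_0|^2+c_-\varphi^2\big).\]
This bounds $\lambda$.
\end{proof}

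\begin{proof}[\textbf{Proof of Theorem \ref{mult}}]
We divide the proof into three steps.

\step{1}{The case $\lambda\leq0$.}

The functions $u_0-\|u_0\|_\infty$ and $u_0$ are a lower and an upper solution of \eqref{P}. Theorem \ref{BMP} gives a solution $u_\lambda$ between them. Corollary \ref{stab}, 1), applied with $\xi=\lambda u$, shows that \eqref{P} has no other solution and that $\lambda\mapsto u_\lambda$ is continuous from $(-\infty,0]$ to $L^\infty(\Omega)$.

\step{2}{A fixed point formulation for $\lambda\geq0$.}

For $0\leq\phi\in L^\infty(\Omega)$, consider
\[-\Delta u+c_-u=\mu|\nabla u|^2+h+c_+(\phi-u+u_0),\qquad u\in X.\]
Here $u_0$ is a lower solution and $u_0+\|\phi\|_\infty$ is an upper solution. By Theorem \ref{BMP} and Corollary \ref{stab} there is a unique solution $u$, and the map $\mathcal R\phi:=u-u_0\geq0$ is completely continuous in $L^\infty(\Omega)$. Set
\[T_\lambda z=\mathcal R\big((1+\lambda)z^++\lambda u_0^+\big),\qquad\lambda\geq0,\quad z\in L^\infty(\Omega).\]
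Since $c_+u_0^+=c_+u_0$, we have $z=T_\lambda z$ if and only if $z\geq0$ and $u_0+z$ solves \eqref{P}.

Suppose that $z=\mathcal R(\theta z^+)$ with $\theta\in[0,1]$. Then $z\geq0$, and Corollary \ref{stab}, 1), applied to $u_0+z$ and $u_0$ with $\xi_1=(\theta-1)z$ and $\xi_2=0$, gives $z=0$. As $\mathcal R0=0$, homotopy invariance shows that $0$, the only fixed point of $T_0$, has Leray--Schauder index $1$.

\step{3}{The continuum and the two solutions.}

If a completely continuous family has a unique fixed point at $\lambda=0$, and its index is non-zero, then the component of the set of fixed points in $\{\lambda\geq0\}$ through this point is unbounded; see \cite[Theorem 2.2]{ADJT15}. We thus obtain an unbounded continuum $\mathscr C^+\subset\Sigma$ which contains $(0,u_0)$ and on which $\lambda\geq0$ and $u\geq u_0$.

By Lemma \ref{large}, $\lambda<\overline\Lambda$ on $\mathscr C^+$. By Theorem \ref{main}, $\mathscr C^+\cap\{\lambda\geq\Lambda_1\}$ is bounded, hence compact, for each $\Lambda_1>0$. Since $u_0$ is the only solution of $(P_0)$, the projection of $\mathscr C^+$ is an interval $[0,\overline\lambda]$ with $\overline\lambda>0$, and there are $(\lambda_n,u_n)\in\mathscr C^+$ with $\lambda_n\to0^+$ and $\|u_n\|_\infty\to\infty$. Adding the curve of Step 1 proves 2).

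For small $\lambda>0$, the degree of $I-T_\lambda$ in the unit ball of $L^\infty(\Omega)$ is still $1$. By Theorem \ref{main}, its degree in a large ball equals that of $I-T_{\overline\Lambda}$, which is $0$ by Lemma \ref{large}. So $T_\lambda$ has a fixed point inside the unit ball and another one outside it. This proves 3).
\end{proof}

\end{document}
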